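\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Dressing chains and the complete sequence of modified NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Dressing chains of the nonlinear Schr\"odinger equation (NLS) are considered for any length and any spectral parameters. A chain with $n$ parameters is equivalent to a two-component evolution system if and only if $n\le4$. No restriction is placed on the order of the system or of the substitution. Thus Yurov's mNLS equation ($n=2$) is followed by $\rm m^2$NLS ($n=4$), while ${\rm m}^k$NLS does not exist for $k\ge3$. The $\rm m^2$NLS equation is constructed together with its $LA$ pair and an explicitly invertible B\"acklund auto-transformation. It is not equivalent to any second-order system. Every Miura map built from the Zakharov-Shabat pair is shown to have order at most six.
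\end{abstract}

\section{Introduction}

A Darboux transformation (DT) [1] produces new equations as well as new solutions. In the scheme of Borisov and Zykov [2] the coefficients of the DT are taken as new fields. They obey a modified equation, which a Miura map sends to the initial one, and the step is repeated along the dressing chain. For the KdV equation this gives three modifications. There are no more, because every Miura map onto KdV has order at most three. Igonin [3] proved this using homogeneous spaces, which Drinfeld and Sokolov [4] had brought into the subject. The translation-invariant case is due to Khabirov (see [3]).

Yurov [5] applied the scheme to the NLS equation. He found the mNLS equation, its $LA$ pair and an invertible B\"acklund auto-transformation, and set the goal of constructing the higher equations ${\rm m}^k$NLS. In [6] this sequence is treated as open-ended, but only $k=1$ is constructed. Tsuchida [7] gave a general way to read Miura maps off a Lax pair, and noted that its iteration stops when no suitable gauge is left. This does not exclude other substitutions. The symmetry classification of NLS-type systems [8] concerns second-order systems, and for systems [3] gives only a sufficient condition for a Miura map to exist.

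The difficulty is that two fields, unlike one, admit invertible differential substitutions of arbitrarily high order, so no ansatz exhausts the possibilities. In control theory the same question is called flatness [9]. The standard necessary condition there [10], which goes back to Hilbert, holds automatically for equations that are linear in the free functions, as ours are. The problem of unbounded order is discussed in [11, 12].

The aim of this work is to determine the whole sequence of modified NLS equations. In Sec. 2 we reduce a chain of any length to one Riccati equation and state the main theorem. In Sec. 3 we construct $\rm m^2$NLS. Sec. 4 describes the action of the loop algebra on the chain. In Sec. 5 we use it to prove that the sequence stops and that $\rm m^2$NLS has no second-order form. The borderline case of five parameters is treated in Sec. 6.

All considerations are local and complex-analytic, near a generic point. A {\em differential function} of some fields is a function of $x$, $t$, these fields and finitely many of their $x$-derivatives. We write $u_j=\partial_x^ju$ and $v_j=\partial_x^jv$. We call $u,v$ {\em differentially independent} if $x,t$ and all the $u_j,v_j$ are functionally independent.

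\section{Dressing chains of arbitrary length}

We take the NLS equation in the form
$$
u_t=-u_{xx}+2u^2v,\qquad v_t=v_{xx}-2uv^2. \eqno(1)
$$
The replacement $t\to-it$, $u\to iu$, $v\to iv$ gives the form used in [5]. The $LA$ pair is $\psi_x=U\psi$, $\psi_t=V\psi$ with
$$
U=\begin{pmatrix}-\lambda/2&u\\ v&\lambda/2\end{pmatrix},\qquad
V=\lambda U+\begin{pmatrix}uv&-u_x\\ v_x&-uv\end{pmatrix}. \eqno(2)
$$
One step of the chain is the DT $\psi\to(\lambda-\tau)\psi$, where $\det(\lambda-\tau)$ is a constant quadratic polynomial. The mNLS equation of [5] is the system for the off-diagonal entries of $\tau$.

After $k$ steps we have the matrix $\Delta=(\lambda-\tau_k)\cdots(\lambda-\tau_1)$. Its determinant $P=P_k\cdots P_1$ has degree $n=2k$. Over the algebra $R=\mathbb C[\lambda]/(P)$ the kernel of $\Delta$ is generated by the vector $(w,1)^T$, where $w=-\Delta_{12}/\Delta_{11}\in R$. Conversely, $w$ determines the chain. The matrix $\tau_1$ is found from the condition that $P_1$ divides $(\lambda-\tau_1)(w,1)^T$, the quotient determines $\tau_2$ in the same way, and so on. For a traceless polynomial matrix $Y$ put
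$$
Y\cdot w=Y_++2Y_0w-Y_-w^2,\qquad Y=\begin{pmatrix}Y_0&Y_+\\ Y_-&-Y_0\end{pmatrix}. \eqno(3)
$$
A Darboux matrix is characterized by the invariance of its kernel under (2), see [1]. So the chain is equivalent to $w_x=U\cdot w$, $w_t=V\cdot w$, that is,
$$
w_x=u-\lambda w-vw^2,\qquad w_t=\lambda w_x-u_x+2uvw-v_xw^2\pmod P. \eqno(4)
$$
If the roots $\lambda_i$ of $P$ are simple, these are the Riccati equations for the $n$ values $w(\lambda_i)$. We allow any monic $P$. An odd degree corresponds to one additional elementary DT.

We say that {\em the modified equation exists} if there are two differential functions $p,q$ of $u,v,w$ such that $u,v,w$ are in turn differential functions of $p,q$. Then (1), (4) is equivalent to an evolution system for $p,q$. The expressions for $u,v$ are its Miura map, and (2) with these $u,v$ is its $LA$ pair. For $n=2k$ this system is ${\rm m}^k$NLS. We call $n$ the order of the Miura map: it is the number of constants in the preimage of a solution.

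\medskip\noindent
{\bf Theorem 1.} {\em Let $P$ be any monic polynomial of degree $n\ge1$.

(a) For $n\le3$ the modified equation exists and can be taken of second order.

(b) For $n=4$ it exists and can be taken of order at most four. No choice of $p,q$ gives order two or less.

(c) For $n\ge5$ it does not exist.

(d) Let $n\ge6$, and let $u,v$ be differentially independent differential functions of any finite number of arbitrary fields. Then no differential function $w$ of these fields solves the first equation in (4).}
\medskip

A B\"acklund auto-transformation can be written for all $P$ at once. The Schlesinger symmetry of the NLS equation [13, 5] acts on (2) by $\psi\to G\psi$, where
$$
G=\begin{pmatrix}\lambda+u_x/u&-u\\ 1/u&0\end{pmatrix},\qquad \det G=1. \eqno(5)
$$
It therefore acts on (1), (4). The transformation and its inverse are
$$
\begin{array}{lll}
\tilde u=u_{xx}-u_x^2/u-u^2v,&\tilde v=-1/u,&\tilde w=\lambda u+u_x-u^2w^{-1},\\[1mm]
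v=\tilde v_{xx}-\tilde v_x^2/\tilde v-\tilde u\tilde v^2,&u=-1/\tilde v,&
w=(\tilde v_x-\lambda\tilde v-\tilde v^2\tilde w)^{-1}.
\end{array} \eqno(6)
$$
Whenever the modified equation exists, (6) is an invertible differential substitution of $p,q$ which preserves it.

Let us prove (a), for which we claim no novelty. For $n=1$ take $p=w$, $q=v$. Then $u=p_x+\lambda_1p+qp^2$, and we get the Gerdjikov-Ivanov system (see [7]). For $n=2$ take the two components of $w$. The elements $1$ and $w^2$ of $R$ are generically independent, so $u,v$ are found from
$$
u-vw^2=w_x+\lambda w. \eqno(7)
$$
This is the mNLS equation in other variables.

For $n=3$ write $w=w_0+p\lambda+q\lambda^2$. The coefficients of $\lambda$ and $\lambda^2$ in (7) are two equations for $w_0$ and $v$. The derivatives of $\lambda w+vw^2$ with respect to these unknowns are $\lambda+2vw$ and $w^2$. They are generically independent modulo constants, as the point $v=0$, $w=\lambda$ shows. So $w_0,v$ are functions of $p,q,p_x,q_x$, and the constant term of (7) gives $u$. The term $u_x$ in (4) does not contribute to $p_t,q_t$, so the system has second order.

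\section{The $\rm m^2$NLS equation}

Let $n=4$. Now (7) has four components, and only two of them are needed to find $u$ and $v$. We resolve the other two by a construction known for control systems with four states [11].

Regard $1,w,w^2\in R$ as vector fields on the space of $w$. They form the algebra $sl_2$ and are generically independent (take $w=\lambda$). So they have one common first integral $p$. For simple roots it is the cross-ratio of the values $w(\lambda_i)$. By (4), $p_x=\pi(w)$ does not contain $u,v$.

The function $\pi$ is not a function of $p$. Otherwise commutation with the field $\lambda w$ would preserve the set of fields that kill $p$, and starting from $1$ we would find that $1,\lambda,\lambda^2,\lambda^3$ all kill $p$. Hence, up to a factor, exactly one combination of the fields $1$ and $w^2$ kills $\pi$. Let $q$ be a third first integral of this combination, and let $s$ be a fourth coordinate.

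In the coordinates $(p,\pi,q,s)$ the fields $1,w^2$ span the same planes as $\partial_s$ and $\partial_\pi+C_1\partial_q$, for some function $C_1$. Therefore
$$
q_x=C_0(p,p_x,q,s)+C_1(p,p_x,q,s)\,p_{xx}. \eqno(8)
$$
These planes are not integrable, since $[1,w^2]=2w$. Hence $\partial_sC_1\ne0$, and (8) can be solved for $s$. So $w$ is a function of $p,p_x,p_{xx},q,q_x$, and (7) gives $u,v$. By (4), $p_t$ and $q_t$ have order at most four. This proves the existence in (b).

Let us write the equation out for $P=\lambda^4$. This continues the case of zero spectral parameters singled out in [5]. For $w=w_0+w_1\lambda+w_2\lambda^2+w_3\lambda^3$ put
$$
z=\frac{w_0}{w_1},\quad y=\frac{w_2}{w_1},\quad S=\frac{w_3}{w_1}-y^2,\quad
\varphi=\log w_1,\quad E=1+vw_1.
$$
The first equation in (4) becomes
$$
S_x=y+z(S-y^2),\quad y_x=yz-E,\quad z_x=ue^{-\varphi}+z^2E,\quad \varphi_x=z-2zE, \eqno(9)
$$
and the second one gives
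$$
\begin{array}{l}
S_t=(y^2-S)(z_x+z^2-2z^2E)+(2yz-1)E,\\[1mm]
\varphi_t-2zy_t=(2E+2yz-1)z_x-z^2\left[2E^2-4(1-yz)E+1-2yz\right].
\end{array} \eqno(10)
$$
Define $p,s,q$ by
$$
S=\frac{p^2}{4},\qquad y=\frac p2\tanh\frac s2,\qquad
\varphi=q+sp_x-2\log\cosh\frac s2. \eqno(11)
$$
The first three equations in (9) yield $z$ and the Miura map:
$$
\begin{array}{c}
z=\left[p_x(1+\cosh s)-\sinh s\right]/p,\\[1mm]
u=e^{\varphi}\left[z_x-z^2(yz-y_x)\right],\qquad v=e^{-\varphi}(yz-y_x-1).
\end{array} \eqno(12)
$$
From (11) and (12) we have $dq+s\,dp_x=d\varphi-2z\,dy+z\tanh(s/2)\,dp$. By this identity the last equation in (9) takes the form
$$
q_x+sp_{xx}=F,\qquad
F(p,p_x,s)\equiv\frac{\cosh s}{p}\left[2p_x\cosh s-(1+p_x^2)\sinh s\right]. \eqno(13)
$$
It defines $s$ as a function of $p,p_x,p_{xx},q_x$. The same identity, with $E=yz-y_x$, turns (10) into the $\rm m^2$NLS equation
$$
\begin{array}{l}
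\displaystyle p_t=-p_{xx}+(1-p_x^2)s_x+\frac{p_x^2}{p}-p_xF,\\[3mm]
\displaystyle q_t=-s\,(p_t)_x-\Big(s_x+\frac{\partial F}{\partial p_x}\Big)p_{xx}
+\frac{1-p_x^2}{2}\,s_x^2\\[3mm]
\displaystyle \qquad+\Big(\frac{1+p_x^2}{p}-2p_xF\Big)s_x-\frac32F^2+\frac{4p_x-\tanh s}{2p}\,F.
\end{array} \eqno(14)
$$
Its $LA$ pair is (2) with $u,v$ from (12), and its B\"acklund auto-transformation is (6). Equation (13) is transcendental in $s$, like Kepler's equation.

\section{Loop algebra action on the chain}

It costs nothing to work more generally. Let $sl_2[\lambda]$ act transitively on an $n$-dimensional manifold $W$ by vector fields $Y\cdot w$, with the same sign convention as in (3). The system $w_x=U\cdot w$, $w_t=V\cdot w$ is then compatible by (1). The chain is the case $W=R$, which is transitive because $Y_+$ is arbitrary. Other examples are wave functions and their $\lambda$-derivatives at several values of $\lambda$.

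We use the standard dressing action. Its use on the space of jets is due to Feigin and Frenkel [14]. Take as coordinates the coefficients of a formal series $\Psi=1+\psi_1\lambda^{-1}+\cdots$ with $\det\Psi=1$. For $X\in sl_2((\lambda^{-1}))$ define
$$
\partial_X\Psi=(\Psi X\Psi^{-1})_{<0}\,\Psi,\qquad
\partial_Xw=-(\Psi X\Psi^{-1})_{\ge0}\cdot w, \eqno(15)
$$
where the subscripts select powers of $\lambda$. Then $[\partial_X,\partial_Y]=\partial_{[X,Y]}$. Let $e_k,f_k,h_k$ be the fields which correspond to $\lambda^kE_{12}$, $\lambda^kE_{21}$, $\lambda^k\sigma_3$. Their nonzero commutators are
$$
[e_i,f_j]=h_{i+j},\qquad [h_i,e_j]=2e_{i+j},\qquad [h_i,f_j]=-2f_{i+j}. \eqno(16)
$$
Put $u=(\psi_1)_{12}$, $v=-(\psi_1)_{21}$. The operators $D=\partial/\partial x+h_1/2$ and $D_t=\partial/\partial t+h_2/2$ reproduce (1) and the equations for $w$. So they are the total derivatives, and
$$
[D,e_k]=e_{k+1},\quad [D,f_k]=-f_{k+1},\quad [D_t,e_k]=e_{k+2},\quad [D_t,f_k]=-f_{k+2}. \eqno(17)
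$$

The fields with $k<0$ kill $w$ and act by $\partial_X\Psi=\Psi X$. By (17), the $h_k$ with $k<0$ kill all $u_j,v_j$, and for $0\le j\le k$
$$
e_{-k-1}u_j=(-1)^k\delta_{jk},\quad f_{-k-1}v_j=-\delta_{jk},\quad e_{-k-1}v_j=f_{-k-1}u_j=0. \eqno(18)
$$
The $u_j,v_j$ and the entries $(\psi_k)_{11}$ are therefore related to the coefficients of $\Psi$ by a triangular change of coordinates.

Let $K$ be the field of meromorphic functions of $x,t,w,u_j,v_j$, and let $\tilde K\supset K$ be the field of those of $x,t,w,\Psi$. Each function depends on finitely many variables. By a {\em series} we mean a sum of the $e_k,f_k,h_k$ with functional coefficients and with $k$ bounded above. We identify it with the corresponding matrix $X$. By (18) we have:

\medskip\noindent
(A) {\em A derivation of $K$ which kills $x,t,w$ coincides on $K$ with a unique series in the $e_k,f_k$, $k<0$.}
\medskip

Let $\mathfrak s$ be the space of series that kill $\tilde K$. It is stable under commutation with any series. By (15) it consists of the matrices $\Psi^{-1}Y\Psi$, where $Y$ is polynomial in $\lambda$ and $Y\cdot w=0$. If $X$ kills $K$, put $Y=(\Psi X\Psi^{-1})_{\ge0}$ and apply (A) to $X-\Psi^{-1}Y\Psi$. This gives:

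\medskip\noindent
(B) {\em A series which kills $K$ differs from an element of $\mathfrak s$ by a series in the $h_k$, $k<0$.}
\medskip

For each integer $\ell$ the relations (16) admit the grading
$$
\deg e_k=k-\ell,\qquad \deg f_k=k+\ell,\qquad \deg h_k=k.
$$
The terms of top degree in a series define its leading coefficient $\kappa\in sl_2$.

\medskip\noindent
{\bf Lemma 1.} {\em If for some $\ell$ the space $\mathfrak s$ has a nonzero element of degree at most $d$, where $d\ge0$, then $n\le3d+3$.}
\medskip

Let $\mathfrak s_k\subset sl_2$ be the space of leading coefficients in degree $k$. Commuting with the three fields of degree one, we get $[sl_2,\mathfrak s_k]\subset\mathfrak s_{k+1}$. Since $[sl_2,\kappa]$ is the plane orthogonal to $\kappa$, we have $\dim\mathfrak s_d\ge1$, $\dim\mathfrak s_{d+1}\ge2$ and $\dim\mathfrak s_k=3$ for $k\ge d+2$.

For large $m$ consider the series of degree at most $m$ modulo the series with negative indices. This space has dimension $3(m+1)$ and is mapped onto the tangent space of $W$. The elements of $\mathfrak s$ of degree at most $m$ embed in the kernel. Hence $n\le3(m+1)-3-3(m-d-1)=3d+3$, which proves the lemma.

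\medskip\noindent
{\bf Lemma 2.} {\em Let $W=R$ and let $\ell$ be arbitrary. For $n\ge6$ the space $\mathfrak s$ has no nonzero element of degree at most one. For $n=5$ it has exactly one up to a factor. This element has degree one, and $\det\kappa\ne0$.}
\medskip

From (15) we have $u_x=u(\psi_1)_{22}-(\psi_2)_{12}$. It follows that $G\Psi\,{\rm diag}(\lambda^{-1},\lambda)$ is again of the form $1+O(\lambda^{-1})$. Together with $w\to\tilde w$ from (6), this is a birational map. It sends $Y$ to $GYG^{-1}$ and conjugates $\Psi^{-1}Y\Psi$ by ${\rm diag}(\lambda,\lambda^{-1})$, which changes $\ell$ by two. So we may assume $\ell=0$ or $\ell=1$.

For these $\ell$ conjugation by $\Psi$ preserves the degree. We must therefore solve
$$
Y_++2Y_0w-Y_-w^2=0\ \hbox{ in }R,\qquad \deg_\lambda Y_\pm\le1\pm\ell,\quad \deg_\lambda Y_0\le1. \eqno(19)
$$
This is a linear system with six unknowns, and $-\det\kappa$ is the coefficient of $\lambda^2$ in $Y_0^2+Y_+Y_-$. It suffices to find one $w$ for which the rank is maximal and, if $n=5$, $\det\kappa\ne0$. Put $\zeta=\lambda-c$ and $P=\sum\pi_i\zeta^i$. Then $\pi_i\sim\binom ni c^{n-i}$ for large $c$.

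For $\ell=0$ take $w=\zeta^2$. Then (19) is a relation between $1,\zeta,\dots,\zeta^5$. For $n\ge6$ there is none. For $n=5$ the only one is $P$, and $-\det\kappa=\pi_3^2/4-\pi_1\sim20c^4$.

For $\ell=1$ take $w=\zeta^3$. Then (19) is a relation between $1,\zeta,\dots,\zeta^4,\zeta^6$. There is none for $n\ge7$, and none for $n=6$ when $\pi_5\ne0$. For $n=5$ the only one is $(\zeta-\pi_4)P$, and
$$
-\det\kappa=\tfrac14(\pi_3-\pi_4^2)^2+\pi_2\pi_4-\pi_1\sim\tfrac{405}{4}c^4.
$$
This completes the proof of Lemma 2.

\section{Termination of the sequence}

The partial derivatives with respect to the new fields commute. We expand them in the $e_k,f_k$, which do not commute, and obtain a linear relation.

\medskip\noindent
{\bf Lemma 3.} {\em Let $u,v,w$ be differential functions of arbitrary fields $p^1,\dots,p^M$, with $u,v$ differentially independent and $w_x=U\cdot w$. Then for some $\ell$ the space $\mathfrak s$ has a nonzero element of degree at most one.}
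\medskip

First, $x,t,u_j,v_j$ and the components of $w$ are functionally independent. Otherwise the image of the substitution is given by finitely many equations, which express some components of $w$ through the other variables. The field $D$ is tangent to this submanifold. So are $e_k,f_k$ for $k\ll0$, since they kill the equations. By (16), (17) all $e_k,f_k,h_k$ are tangent. But the series $\Psi^{-1}Y\Psi$ with polynomial $Y$ fix $\Psi$ and move $w$ in every direction, a contradiction.

Thus $K$ is a subfield of the field $K'$ of differential functions of the $p^i$. Adjoin the coordinates $(\psi_k)_{11}$ to $K'$, and write $p^i_N=\partial_x^Np^i$. For large $N$ the derivation $\partial/\partial p^i_N$ kills $u,v,w$. By (A) it is given on $K$ by a series, and we let it act on the adjoined coordinates by the same series. The relation $[D,\partial/\partial p^i_{N+1}]=-\partial/\partial p^i_N$ remains true, by the uniqueness in (A).

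Some of these series contain the $f_k$. Otherwise, by (18), the rank of the functions $u_j,v_j$ with $j\le m$ would be at most $m+{\rm const}$, instead of $2m+2$. In the same way some of them contain the $e_k$. So for generic constants $c_i$ the series $\sum c_i\,\partial/\partial p^i_N$ contains both.

Increasing $N$ in one direction and commuting with $D$ in the other, we obtain derivations $\xi_j$, $j\in\mathbb Z$, with $[D,\xi_j]=\xi_{j+1}$. They preserve $K'$ and commute on it. By (17),
$$
\xi_j=(\alpha_+e_{a+j}+\cdots)+(-1)^j(\alpha_-f_{b+j}+\cdots),\qquad \alpha_+\alpha_-\ne0, \eqno(20)
$$
where the dots stand for lower indices. We shift $j$ so that $a+b$ equals $0$ or $-1$. By (16),
$$
[\xi_0,\xi_1]=-2\alpha_+\alpha_-h_{a+b+1}+
(\hbox{terms with }h_{\le a+b},\ e_{\le a+1},\ f_{\le b+1}). \eqno(21)
$$
This series kills $K$, and $a+b+1\ge0$. By (B) it gives a nonzero element of $\mathfrak s$, of degree at most one for $\ell=a$. Its coefficients lie in an extension of $\tilde K$. This is harmless, since such elements are the solutions of a finite linear system over $\tilde K$. Lemma 3 is proved.

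Lemmas 2 and 3 prove (d), and hence (c) for $n\ge6$. In particular, {\em the ${\rm m}^k$NLS equation does not exist for $k\ge3$.} Lemmas 1 and 3 give a counterpart of the bound three for KdV.

\medskip\noindent
{\bf Theorem 2.} {\em Let $sl_2[\lambda]$ act transitively on $W$. If $w_x=U\cdot w$ is solved by differential functions of finitely many arbitrary fields, with $u,v$ differentially independent, then $\dim W\le6$. In particular, a Miura map onto NLS which arises from such an action has order at most six, whatever the order of the modified system.}
\medskip

We now finish the proof of (b). Let $n=4$, and suppose that $p_t,q_t$ have order at most two. Let ${\cal V}_N$ be the space of derivations of $K$, with values in $\tilde K$, that kill $x,t$ and the derivatives of $p,q$ of order less than $N$. Then $[D_t,{\cal V}_{N+2}]\subset{\cal V}_N$. For large $N$ let $a$ and $b$ be the largest indices of $e$ and $f$ in the two series $\partial/\partial p_N$, $\partial/\partial q_N$. Each of these series has a pair of coefficients at $(e_a,f_b)$.

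The two pairs are independent. Suppose that both are proportional to $(\alpha_+,\alpha_-)$. Then $\alpha_+\alpha_-\ne0$, and the pair of every element of ${\cal V}_N$ is proportional to this one. By (17), some $\xi\in{\cal V}_{N+2}$ begins with $\alpha_+e_{a-2}+\alpha_-f_{b-2}$. But then $[D_t,\xi]\in{\cal V}_N$ has the pair $(\alpha_+,-\alpha_-)$, a contradiction.

Hence ${\cal V}_N$ consists of all series in $e_{\le a}$, $f_{\le b}$. Comparing codimensions, we get $2N=4-a-b-2$, so $a+b$ is even. Commute both series with $D$ exactly $j$ times, where $a+b+2j=0$. The commutator of the results kills $K$. It has degree zero for $\ell=a+j$, and its coefficient at $h_0$ is, up to sign, the determinant of the two pairs. By (B) and Lemma 1 we get $n\le3$, a contradiction. So {\em $\rm m^2$NLS is not equivalent to any second-order system}, and a classification of second-order systems cannot contain it.

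One could weaken the definition and ask only for the invariants $u_x/u$, $uv$, $w/u$ of the phase symmetry $h_0$ to be equivalent to two new fields. The sequence is finite in this sense too. Adjoin $u$ to $K'$ and repeat the construction of the $\xi_j$. Now (21) equals a multiple of $h_0$ on $K$. Shifting $j$ so that $a+b$ equals $0$ or $1$, we get a nonzero element of $\mathfrak s$ of degree at most two. So $n\le9$ by Lemma 1.

\section{The chain with five parameters}

It remains to exclude $n=5$. Suppose that $p,q$ exist, so that $K'=K$, and take the $\xi_j$ of Sec. 5. If $a+b=-1$, the part of degree one in (21) is a multiple of $e_{a+1}$, which contradicts Lemma 2. So $a+b=0$. We rename $e_{a+k}$, $f_{b+k}$ as $e_k$, $f_k$. This preserves (16), (17), and the degree of each field is now its index.

\medskip\noindent
1. {\em The relation.} By (21) and Lemma 2, the unique element of $\mathfrak s$ of degree one can be written as
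$$
\Phi=-h_1+\rho e_1+rf_1+\sigma h_0+\mu_+e_0+\mu_-f_0+\cdots,\qquad 1+\rho r\ne0. \eqno(22)
$$
By (B), the fields $h_0$, $e_{\le1}$, $f_{\le1}$ are independent on $K$. The commutator of $\Phi$ with a field of degree at most zero is a multiple of $\Phi$, and the factor is read off at $h_1$. It follows that the fields of negative degree kill $\rho$ and $r$, those of degree at most $-2$ kill $\sigma$, and
$$
\begin{array}{lll}
e_0\rho=-2-\rho r,&f_0\rho=\rho^2,&h_0\rho=-2\rho,\\
e_0r=-r^2,&f_0r=2+\rho r,&h_0r=2r,\\
e_{-1}\sigma=-r,&e_{-1}\mu_+=-2,&e_{-1}\mu_-=h_{-1}\sigma=0.
\end{array} \eqno(23)
$$

\medskip\noindent
2. {\em The commutation conditions.} Put $\alpha=\alpha_+/\alpha_-\ne0$. For $k<0$ the series $[h_k,\xi_0]$ kills $K$. Its top coefficients $h_k\alpha_\pm$ therefore vanish, and $h_k\alpha=0$.

Replace each $\xi_j$ by the unique combination of $\xi_j,\xi_{j-1},\dots$ whose $f$-part is exactly $(-1)^jf_j$. By uniqueness we still have $[D,\xi_j]=\xi_{j+1}$, so
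$$
\xi_j=(-1)^jf_j+\alpha e_j+(\gamma+j\alpha_x)e_{j-1}+\cdots,\qquad \alpha_x=D\alpha. \eqno(24)
$$
On $K$ the commutator $[\xi_j,\xi_{j+1}]$ is now a combination of the $\xi_i$, $i\le j+1$. For $j<0$ its $h$-part kills $K$ and it has no $f$-part, so the combination is zero. The coefficient at $e_{j+1}$ gives
$$
\xi_j\alpha=0\qquad(j<0). \eqno(25)
$$
For $j=0$, with $\beta=\gamma+\alpha_x$, we have
$$
[\xi_0,\xi_1]=-2\alpha h_1-(\beta+\gamma)h_0+(\xi_0\alpha)e_1+(\xi_0\beta-\xi_1\alpha)e_0+\cdots.
$$
Eliminate $h_1$ by (22). The $f$-part shows that the result is $2\alpha r\,\xi_1-2\alpha\mu_-\xi_0+\cdots$. The coefficients at $h_0$, $e_1$ and $e_0$ then give
$$
\beta=\tfrac12\alpha_x-\alpha\sigma,\qquad \gamma=-\tfrac12\alpha_x-\alpha\sigma,\qquad
\xi_0\alpha=2\alpha(\rho+\alpha r), \eqno(26)
$$
$$
\xi_0\beta-\xi_1\alpha=2\alpha\mu_++2\alpha r\beta-2\alpha^2\mu_-. \eqno(27)
$$

\medskip\noindent
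3. {\em All fields of negative degree kill $\alpha$.} Otherwise let $k\ge1$ be the largest number for which $e_{-k}\alpha$ or $f_{-k}\alpha$ is nonzero. Then $e_{-k}\alpha\ne0$, because $\xi_{-k}\alpha=0$. By (24) and (26),
$$
\xi_{1-k}\alpha=(-1)^{k-1}f_{1-k}\alpha+\alpha\,e_{1-k}\alpha+
\left[(\tfrac12-k)\alpha_x-\alpha\sigma\right]e_{-k}\alpha.
$$
Apply $e_{-k-1}$. It kills the left side by (25), (26). On the right it kills everything except $\alpha_x$; here we use $e_{-k-1}f_{1-k}\alpha=h_{-2k}\alpha=0$. By (17), $e_{-k-1}\alpha_x=-e_{-k}\alpha$. So $(k-\frac12)(e_{-k}\alpha)^2=0$, a contradiction.

\medskip\noindent
4. {\em Reduction to ordinary differential equations.} The functions killed by all fields of negative degree are preserved by $e_0,f_0,h_0$. On them $\xi_0$ acts as $g=f_0+\alpha e_0$, and we denote this derivation by a prime. Put
$$
m=\alpha r,\quad \nu=\tfrac12(\rho+m),\quad A=e_0\alpha,\quad H=h_0\alpha+4\alpha,\quad B=m-\tfrac12A.
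$$
By (23) and (26), $e_{-1}\beta=B$ and $e_{-1}\gamma=A+B$, while $h_{-1}$ and $e_{\le-2}$ kill $\beta$. Therefore
$$
e_{-1}\xi_0\beta=B'+(A+B)B,\qquad e_{-1}\xi_1\alpha=-h_0\alpha+AB.
$$
Applying $e_{-1}$ to (27), we get
$$
B'+B^2-2mB+H=0. \eqno(28)
$$
Next, (23) and (26) give $\alpha',\nu',m'$. To find $A'$ and $H'$ we apply $e_0$ and $h_0$ to the equation for $\alpha'$, using $[g,e_0]=-h_0-Ae_0$ and $[g,h_0]=2g-He_0$. The result is the closed system
$$
\begin{array}{c}
\alpha'=4\nu\alpha,\qquad \nu'=2\nu^2,\qquad m'=2\alpha+6\nu m-2m^2,\\[1mm]
A'=(4\nu+2m-A)A-4\nu m-H,\qquad H'=(4\nu+2m-A)H.
\end{array} \eqno(29)
$$
It has the first integral $\omega=4(1+\nu^2/\alpha)$. Solve (29), taking as initial data the values of our functions at a generic point. Equation (28) and all its derivatives hold at that point, so (28) holds along the solution.

\medskip\noindent
5. {\em The contradiction.} Along this solution consider the linear equation
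$$
\theta''=A\theta'+H\theta. \eqno(30)
$$
Choose $Q\ne0$ with $Q'=-BQ$, and a nonconstant $X$ with $X''=2mX'$. By (28), the functions $Q$ and $QX$ form a basis of solutions of (30).

On the other hand, differentiating (30) and using (29), we get
$$
\theta'''=(4\nu+2m)\theta''-4\nu m\theta'.
$$
Introduce a new variable $s$ by $\theta_s=\alpha^{-1/2}\theta'$. The last equation says that $(\theta_s)''=2m(\theta_s)'$. Hence every solution of (30) is a linear combination of $1$, $s$ and $\int X\,ds$. For $Z=X_s$ we have $Z_s=2(m-\nu)\alpha^{-1/2}Z$, and (29) gives
$$
Z_{ss}=\omega Z,\qquad Z_s^2-\omega Z^2=-4(1+\rho r)Z^2\ne0.
$$

If $\omega\ne0$, then after affine changes of $s$ and $X$ we have $X=\sinh s$. Both $Q$ and $Q\sinh s$ must be combinations of $1$, $s$, $\cosh s$, which is impossible.

Since the point was generic, it remains to consider the case when $\alpha+\nu^2=0$ identically. Now we may take $X=s^2$. Both $Q$ and $Qs^2$ are combinations of $1,s,s^3$, so the solutions of (30) are spanned by $s$ and $s^3$. Applying $h_0$ to $\alpha+\nu^2=0$ gives $(1+\nu r)H=0$. Since $(1+\nu r)^2=1+\rho r\ne0$, we have $H=0$. Then $\theta=1$ solves (30), a contradiction. This completes the proof of Theorem 1.

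\section{Conclusion}

We can now answer the question about higher modified NLS equations raised in [5].

\medskip\noindent
(1) The sequence consists of NLS, mNLS and $\rm m^2$NLS, for all values of the spectral parameters. Elementary DTs add only the intermediate cases $n=1$ and $n=3$.

\medskip\noindent
(2) Each member has the $LA$ pair (2) and the invertible B\"acklund auto-transformation (6).

\medskip\noindent
(3) The last member has no second-order form. So a search for Miura maps among systems of the same order as the given one can be incomplete, even up to invertible differential substitutions.

\medskip
Several questions remain open here. We do not know whether $\rm m^2$NLS has a third-order form, or whether the bound six in Theorem 2 can be lowered to four. We have not considered substitutions which involve potentials of the local conservation laws of NLS, nor the Davey-Stewartson chains of [5].

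\bigskip
\centerline{\bf References}
\begin{enumerate}
\item V.B. Matveev and M.A. Salle, {\em Darboux Transformations and Solitons}, Springer, Berlin (1991).
\item A.B. Borisov and S.A. Zykov, Theor. Math. Phys., {\bf 115}, 530 (1998).
\item S.A. Igonin, {\em Miura type transformations and homogeneous spaces}, J. Phys. A, {\bf 38}, 4433 (2005); nlin/0412036.
\item V.G. Drinfeld and V.V. Sokolov, Sov. Math. Dokl., {\bf 32}, 361 (1985).
\item A.V. Yurov, {\em Discrete symmetry's chains and links between integrable equations}, J. Math. Phys., {\bf 44}, 1183 (2003); nlin/0207001.
\item A.V. Yurov, {\em Closed dressing chains of D=1 and D=2 Toda lattice}, nlin/0309063.
\item T. Tsuchida, {\em Systematic method of generating new integrable systems via inverse Miura maps}, J. Math. Phys., {\bf 52}, 053503 (2011); arXiv:1012.2458.
\item A.V. Mikhailov, A.B. Shabat and R.I. Yamilov, Russ. Math. Surv., {\bf 42}, No. 4, 1 (1987).
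\item M. Fliess, J. L\'evine, P. Martin and P. Rouchon, Int. J. Control, {\bf 61}, 1327 (1995).
\item W.M. Sluis, Systems Control Lett., {\bf 21}, 277 (1993); P. Rouchon, J. Math. Systems Estim. Control, {\bf 4}, No. 2 (1994); D. Hilbert, Math. Ann., {\bf 73}, 95 (1912).
\item J.-B. Pomet, ESAIM Control Optim. Calc. Var., {\bf 2}, 151 (1997).
\item D. Avanessoff and J.-B. Pomet, ESAIM Control Optim. Calc. Var., {\bf 13}, 237 (2007); math/0505443.
\item A.N. Leznov, A.B. Shabat and R.I. Yamilov, Phys. Lett. A, {\bf 174}, 397 (1993).
\item B. Feigin and E. Frenkel, {\em Integrable hierarchies and Wakimoto modules}, Amer. Math. Soc. Transl. Ser. 2, {\bf 194}, 27 (1999).
\end{enumerate}
\end{document}
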